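\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cZ{\mathcal{Z}}
\def\bq{\mathbf{q}}
\def\bK{\mathbf{K}}
\def\bKO{\mathbf{KO}}
\def\LL{{\rm L}}
\def\KO{{\rm KO}}
\def\KU{{\rm KU}}
\def\MSO{{\rm MSO}}
\def\Cl{{\rm Cl}}
\def\Hom{{\rm Hom}}
\def\pt{{\rm pt}}
\def\str{{\rm str}}
\def\ch{{\rm ch}}
\def\sign{{\rm sign}}

\begin{document}

\title[Supersymmetric quantum mechanics and integral L-theory]{$N=2$ supersymmetric quantum mechanics and ${\rm L}$-theory with integer coefficients}
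\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N=2$ supersymmetric quantum mechanical systems with conserved charges that are odd under the Hodge star. We show that concordance classes of families of such systems form the cohomology ring defined by the L-theory spectrum of the real numbers, with no prime inverted. Quantization of the sigma model computes the wrong-way maps of Ranicki's MSO-orientation, in families and including torsion. We give a sharp bound on the number of charges needed, and show that without charges one obtains K-theory instead.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a quantum mechanical model for integral L-theory. Our starting point is Berwick-Evans's study~\cite{BE} of the $1|2$-dimensional sigma model on periodic-antiperiodic (PA) super circles. He proved that supersymmetric sections over the PA vacua of a manifold $X$ compute $\LL^\bullet(X)\otimes\C$, and that a one-loop determinant produces the complexified wrong-way map to a point. He left open what $1|2$-dimensional theories detect beyond these quantities.

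Complex coefficients cannot distinguish L-theory from real K-theory or from periodic ordinary cohomology. Integrally the three differ: L-theory agrees with $\KO$ away from~$2$, and is a sum of Eilenberg--Mac\,Lane spectra at~$2$~\cite{Su,TW}. So the spaces of Fredholm operators behind the $1|1$-dimensional theory of Hohnhold, Stolz and Teichner~\cite{HST} need a further ingredient.

The PA partition function suggests one. It has the form $\str(\gamma e^{-tH})$, where $\gamma$ is the Hodge star. If a conserved charge $J$ anticommutes with $\gamma$, then only states with $J=0$ contribute. It is therefore natural to allow infinitely many states of low energy, provided that their charges tend to infinity. We show that this relaxation produces exactly L-theory.

\subsection{Statement of results}

Let $\LL$ be the L-theory spectrum of $\R$. Its coefficient ring is $\Z[b^{\pm1}]$ with $b\in\pi_4\LL$. Ranicki's orientation is a ring map $\MSO\to\LL$ sending $M^{4j}$ to $\sign(M)b^j$; see \cite{Ra} and \cite[\S3]{HLN}.

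A \emph{theory of degree $n$ with $k$ charges} is a $\Z$-graded real Hilbert space with a differential $d$, an abstract Hodge star $\gamma$ exchanging the degrees $j$ and $-n-j$, and commuting self-adjoint operators $J_1,\dots,J_k$. The $J_i$ commute with $d$ and anticommute with $\gamma$, and $(d+d^*)^2+\sum J_i^2$ has compact resolvent. Precise definitions are in Section~\ref{sec:background}. We write $\cQ^n_k[X]$ for the set of concordance classes of continuous families of such theories over $X$. Adjoining the zero charge increases $k$, and we set $\cQ^n[X]={\rm colim}_k\,\cQ^n_k[X]$.

\begin{thm}\label{thm1}
For every manifold $X$ there is a natural isomorphism of graded rings
$$\cQ^\bullet[X]\cong \LL^\bullet(X),$$
where the operations on the left are the direct sum and tensor product of theories.
\end{thm}

Now let $f\colon M\to B$ be a smooth bundle of closed oriented Riemannian $m$-manifolds over a compact manifold. Let $\cE\to M$ be a smooth bundle of finite-dimensional theories of degree $n$, without charges. The quantized sigma model $\Omega(M/B;\cE)$ is the fiberwise de~Rham complex with coefficients in $\cE$. When $\cE$ is flat along the fibers, this is a family of theories over $B$. In general curvature breaks one supersymmetry, but a deformation restores it, uniquely up to concordance (see \S\ref{sec:quant}).

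\begin{thm}\label{thm2}
The fermionic zero modes of the sigma model define Thom classes, and hence wrong-way maps, for $\cQ^\bullet$. The isomorphism of Theorem~\ref{thm1} identifies them with those of Ranicki's orientation. For all $f$ and $\cE$ as above,
$$[\Omega(M/B;\cE)]=f_![\cE]\quad\text{in }\ \LL^{n-m}(B).$$
Up to homotopy, Ranicki's orientation is the only ring map $\MSO\to\LL$ whose wrong-way maps satisfy this formula.
\end{thm}

The charges cannot be omitted from Theorem~\ref{thm1}.

\begin{thm}\label{thm3}
For $n\equiv0,1,2,3$ modulo $4$, the group $\cQ_0^n[X]$ is respectively
$$\KO^0(X)\oplus\KO^0(X),\qquad \KO^{1}(X),\qquad \KU^0(X),\qquad \KO^{-1}(X).$$
The map $\cQ^n_k[X]\to\LL^n(X)$ is bijective if $k>\dim X$ and surjective if $k=\dim X$. Its kernel is infinite if $X=S^k$ and $n\equiv k$ modulo $2$.
\end{thm}

To compare with \cite{BE}, let $\ch\colon \LL^n(X)\to\bigoplus_i {\rm H}^{n+4i}(X;\C)$ be the Chern--Dold character with $\ch(b)=1$. Let $\mathcal{L}(T)$ be the Hirzebruch class of the vertical tangent bundle of $f$.

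\begin{cor}\label{cor}
We have $\ch(f_!x)=\int_{M/B}\mathcal{L}(T)\,\ch(x)$. Let $\cE\to X$ be a smooth bundle of finite-dimensional uncharged theories of degree zero, and let $R$ be the curvature of a connection preserving the grading and $\gamma$. Then $\ch[\cE]$ is the class of the PA partition function $\str(\gamma e^{iR/\pi})$.
\end{cor}

Thus for compact $X$, tensoring with $\C$ gives the groups and wrong-way maps of \cite[Theorems 1.1 and 1.2]{BE}, up to a rescaling of each cohomological degree.

Several earlier ideas enter the proofs. Viewing commuting operators as labelled configurations is due to Segal~\cite{Se2}, as is the comparison of Fredholm complexes with Fredholm operators~\cite{Se1}. That $\LL$ is abstractly the cofiber of a map from $ko_{h\Z/2}$ to topological Grothendieck--Witt theory is known from Schlichting~\cite{Sc} and Land--Nikolaus--Schlichting~\cite{LNS}, and this motivated our use of geometric fixed points. Bannwart~\cite{Ba} proves a related motivic statement. The paper~\cite{LNS} also matches the signature operator with Ranicki's orientation after inverting~$2$. For trivial $\cE$, Theorem~\ref{thm2} is an analytic counterpart of the family signature theorem of L\"uck--Ranicki~\cite{LR} and Randal-Williams~\cite{RW}, which is algebraic and allows more general bundles. Our contribution is the model for $\LL$ by quantum mechanics, the integral construction of Ranicki's orientation within it, and the resulting index formula, whose coefficients need not be flat.

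\begin{rmk}
The symmetric L-theory spectrum of $\Z$ is $\LL\vee\Sigma\LL/2$, where the second summand carries the de~Rham invariant~\cite{HLN}. No concordance invariant of the sigma model can detect that invariant. Indeed, a sigma model is concordant to its space of harmonic forms, so those of $S^5$ and $SU(3)/SO(3)$ are concordant.
\end{rmk}

\begin{rmk}
Our cocycles are continuous families of quantum mechanical systems, described by operators as in~\cite{HST}. We make no claim about functors out of a $1|2$-dimensional bordism category over $X$. The $\Z$-grading corresponds to the $O(2)$-symmetric variant suggested in \cite[\S2.2]{BE}.
\end{rmk}

\subsection{Notation and conventions}

Hilbert spaces are real and separable, and tensor products obey the Koszul sign rule. The Clifford algebra $\Cl(V)$ has odd self-adjoint generators with $v^2=|v|^2$. We write $\cS=C_0(\R)$, graded by even and odd functions, and $\cK$ for compact operators. Ring spectra and ring maps are understood up to homotopy.

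Let $G=\{1,g\}$, with sign representation $\sigma$. We write $[-,-]^G$ for maps in the genuine equivariant stable category. Manifolds carry the trivial action. The geometric fixed point functor $\Phi Y={\rm hocolim}_k(S^{k\sigma}\wedge Y)^G$ is symmetric monoidal, and there is a cofiber sequence
\begin{equation}\label{eq:sep}
Y_{hG}\to Y^G\to\Phi Y.
\end{equation}

\section{Background: $N=2$ mechanics with conserved charges}\label{sec:background}

\subsection{Theories and families}

\begin{defn}
A \emph{state space of weight $m\in\Z$} is a graded Hilbert space $\cH=\bigoplus_{j\in\Z}\cH^j$ with an orthogonal operator $\gamma$ such that
$$\gamma\cH^j=\cH^{m-j},\qquad \gamma^2=(-1)^{m(m-1)/2}.$$
For an operator $A$ of parity $|A|$, put $A^g=(-1)^{m|A|}\gamma A\gamma^{-1}$.
\end{defn}

The map $A\mapsto A^g$ is an involutive $*$-automorphism. The tensor product of state spaces of weights $m$ and $m'$, with $\gamma\otimes\gamma'$, has weight $m+m'$. The flip of the two factors commutes with the stars when $mm'$ is even.

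Let $\cU_m$ be the Hilbert sum of countably many copies of each irreducible state space of weight $m$. Every state space of weight $m$ embeds isometrically in $\cU_m$. Any two embeddings are joined by a strongly continuous path: shift them until their images are orthogonal, then rotate one into the other. The same holds for the algebraic direct sums.

\begin{defn}
Let $V$ be a Euclidean space. A \emph{complex in $\cH$ with charges in $V$} is an orthogonal family of finite-dimensional graded subspaces
$$\cH_{\lambda,v}\subset\cH,\qquad(\lambda,v)\in[0,\infty)\times V,$$
each with a differential $d$ of degree one satisfying $dd^*+d^*d=\lambda^2$. We require that only finitely many $\cH_{\lambda,v}$ be nonzero for $(\lambda,v)$ in a bounded set. The \emph{support} is their closed span. We put $D=d+d^*$, and let $J$ be the $V$-valued operator equal to $v$ on $\cH_{\lambda,v}$.
\end{defn}

The complement of the support consists of states at infinity. For $\varphi\in C_0(\R\times V)$, extend $\varphi(D,J)$ by zero on this complement. We topologize complexes by norm convergence of each of these compact operators. If $V$ is a representation of $G$, then $G$ acts on complexes: $g$ replaces $\cH_{\lambda,v}$ by $\gamma\cH_{\lambda,gv}$ and $d$ by $(d^*)^g$.

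\begin{defn}
A \emph{theory of degree $-m$ with $k$ charges} is a $G$-fixed complex with charges in $k\sigma$, in a state space of weight $m$. Explicitly,
$$d^g=d^*,\qquad J_i^g=-J_i.$$
We write $\cQ^{-m}_k$ for the space of these theories in $\cU_m$. A \emph{family} over $X$ is a continuous map $X\to\cQ_k^{-m}$, and a \emph{concordance} is a homotopy.
\end{defn}

Families in other state spaces, or in bundles of them, define concordance classes by embedding in $\cU_m$. The tensor product of two theories has differential $d\otimes1+1\otimes d'$ and the $k+k'$ charges $(J\otimes1,1\otimes J')$. It descends to $\cQ^\bullet[X]$, because any two isometries $\R^k\to\R^{r}$ with $r>k$ are homotopic.

On the complexified support, $d+d^*$ and $i(d-d^*)$ are anticommuting supercharges with the same square. The involution $g$ fixes the first and negates the second, so $\gamma$ implements the PA holonomy of~\cite{BE}.

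We will also need \emph{$N=1$ complexes}. These have no charges, the subspaces $\cH_\lambda$ are only graded modulo $2$, and each carries an odd self-adjoint $D$ with $D^2=\lambda^2$. By the spectral theorem they form the $G$-space $\Hom(\cS,\cK(\cH))$ of graded $*$-homomorphisms.

\subsection{Examples}\label{sec:examples}

Let $V$ be an oriented Euclidean space of dimension $m$, and identify $\Lambda V$ with $\Cl(V)$. Write $\epsilon(v)$ and $\iota(v)$ for exterior and interior multiplication. Left multiplication by $v$ is $\hat c(v)=\epsilon(v)+\iota(v)$, while $c(v)=\epsilon(v)-\iota(v)$ is given by $c(v)w=(-1)^{|w|}wv$. Let $\gamma$ be left multiplication by the volume element $\omega_V=e_1\cdots e_m$. Then $\Lambda V$ is a state space of weight $m$, and
\begin{equation}\label{eq:cliff}
c(v)^g=c(v),\qquad\hat c(v)^g=-\hat c(v),\qquad\epsilon(v)^g=-\iota(v).
\end{equation}
Hence the de~Rham complex of a closed oriented Riemannian $m$-manifold $M$ is a theory of degree $-m$. This is the sigma model of~\cite{Wi}. If $m=4j$, then $\gamma=(-1)^j*$ on forms of degree $2j$, and so
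\begin{equation}\label{eq:sign}
\str(\gamma|\ker D)=(-1)^j\,\sign(M).
\end{equation}
Accordingly, we let $b$ denote the theory of weight $4$ consisting of a line in degree $2$ with $\gamma=-1$. It is invertible under the tensor product.

Charges arise from Witten's deformation $d+v\,dh\wedge$ by a function $h$ on $M$. The star exchanges $v$ and $-v$, so a single deformed complex need not be a theory. The sum of these complexes over $v\in\Z$, with $J=v$, is a theory with one charge.

Finally, call a state space \emph{induced} if it is an orthogonal sum $W\oplus\gamma W$ with $W$ graded. If $W$ is finite-dimensional and $d=0$, then the charges $J=t\oplus(-t)$, $0\le t\le\infty$, give a concordance to the zero theory. So the Euler characteristic is not an invariant of charged theories.

\section{Spaces of theories}

\subsection{Configurations of charges}

Exhaust the algebraic direct sum in $\cU_m$ by finite-dimensional state spaces $W_1\subset W_2\subset\cdots$. Let $\bq_m(V)$ be the colimit over $i$ of the spaces of complexes in $W_i$ with charges in $V$, based at the zero complex. Adjoining a constant charge gives maps $\bq_m(V)\wedge S^{V'}\to\bq_m(V\oplus V')$. These make $\bq_m$ an orthogonal $G$-spectrum.

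We use the following theorem of Segal and Shimakawa~\cite{Sh}, in the form of \cite[Appendix~B]{Schw}. Let $F$ be a $\Gamma$-$G$-space whose latching maps are $(G\times\Sigma_r)$-cofibrations. Suppose that $F$ is \emph{special}, meaning that $F(S_+)\to{\rm Map}(S,F(S^0))$ is a $G$-equivalence for every finite $G$-set $S$. Suppose also that $\pi_0F(S^0)^H$ is a group for each $H\le G$. Then $V\mapsto F(S^V)$ is a connective $G$-$\Omega$-spectrum.

\begin{prop}\label{prop:gamma}
$\bq_m$ is a connective $G$-$\Omega$-spectrum.
\end{prop}

\begin{proof}
Let $F(S_+)$ be the space of tuples $(C_s)_{s\in S}$ in $\bq_m(0)$ with mutually orthogonal supports. A based map acts by summing over its fibers and discarding the complexes sent to the base point. Giving $C_s$ a charge $v_s\in S^V$ defines a map $F(S^V)\to\bq_m(V)$. On complexes in $W_i$ this is a continuous bijection from a compact space to a Hausdorff space. It is therefore a homeomorphism.

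In the coordinates $(1+D^2)^{-1}$ and $D(1+D^2)^{-1}$, the tuples in $W_i$ form a compact semialgebraic set with a linear action of $G\times\Sigma_r$, where $r=|S|$. The latching object and the tuples in $W_{i-1}$ are closed invariant semialgebraic subsets. Equivariant triangulation gives the cofibration condition.

For a nonempty $G$-set $S$, regard $\R^S$ as a state space of weight zero, and put $\delta=|S|^{-1/2}\sum_ss$. Placing the $s$th complex in $\cU_m\otimes s$ defines a $G$-map from ${\rm Map}(S,F(S^0))$ to the version of $F(S_+)$ built on $\cU_m\otimes\R^S$. Rotate each $s$ to $\delta$. This shows that both composites with the projection are $G$-homotopic to the maps induced by $u\mapsto u\otimes\delta$. That embedding is isotopic to an isomorphism, so $F$ is special.

Scaling $d$ to zero joins any point of $F(S^0)^H$ to a space $W$ with zero differential. Let $C$ be the acyclic theory of weight zero induced from $\R\xrightarrow{1}\R$ in degrees $0,1$. Its degree zero part is the regular representation, so $W$ is a summand of the space underlying $W\otimes C$. Scaling the differential of $W\otimes C$ to infinity joins it to zero. Hence $\pi_0F(S^0)^H$ is a group.
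\end{proof}

The same proof applies to the $\Gamma$-$G$-space $F'$ of $N=1$ complexes in the $W_i$.

\subsection{Truncating the spectrum}

\begin{lem}\label{lem:trunc}
The inclusions $\bq_m(k\sigma)^G\to\cQ^{-m}_k$ and $F'(S^0)^H\to\Hom(\cS,\cK(\cU_m))^H$, for $H\le G$, are weak equivalences.
\end{lem}

\begin{proof}
We treat the first map; the argument for the second is identical. Take a family over a finite complex $X$, and put $r=(D^2+|J|^2)^{1/2}$. Rescale the joint spectrum of $(D,J)$ radially, so that $1/r$ becomes $\max(1/r-t,0)$ for $0\le t\le1$. This is a concordance. It ends at a family supported on the spectral subspaces $\{r<1\}$ of the original one.

Cover $X$ by finitely many open sets $O_i$, on each of which some $r_i>1$ avoids the spectrum of the original $r$. Over $O_i$ the subspaces $\{r<r_i\}$ form a bundle of finite-dimensional state spaces. We may assume that it is trivial, with fiber $P_i$. Let $\psi_i\colon\cU_m\to P_i$ be the spectral projection followed by a trivialization. Choose functions $\chi_i$ supported in $O_i$ with $\sum\chi_i^2=1$. Then
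$$\psi=(\chi_i\psi_i)_i\colon\cU_m\to P=\textstyle\bigoplus_iP_i$$
is norm continuous on $X$, respects the grading and $\gamma$, and is isometric on $\{r<1\}$. Transport the truncated family along $(\cos t)\,{\rm id}\oplus(\sin t)\,\psi$ for $0\le t\le\pi/2$. This gives a concordance to a family in the finite-dimensional space $P$.

Thus the inclusion is surjective on $[X,-]$. If the original family lies in some $W_i$, the whole concordance takes place in a finite-dimensional state space. Applying the construction to $X\times[0,1]$ therefore proves injectivity. The inclusion is a map of homotopy associative H-spaces under direct sum, and their common $\pi_0$ is a group by Proposition~\ref{prop:gamma}. Taking $X$ to be a sphere now gives the result.
\end{proof}

\subsection{Forgetting a supersymmetry}

\begin{lem}\label{lem:forget}
The map $F(S^0)\to F'(S^0)$, $d\mapsto d+d^*$, is a weak $G$-equivalence.
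\end{lem}

\begin{proof}
Fix $H\le G$. Let $\cZ$ be the topological groupoid of finite-dimensional state spaces of weight $m$ if $H=G$, and of finite-dimensional graded Euclidean spaces if $H=1$. Let $\cA$ be the groupoid of such objects with an $H$-fixed differential satisfying $D^2=1$. Write $K\cZ$ and $K\cA$ for their group completion spectra.

Consider the simplicial $\Gamma$-space whose $p$-simplices at $S_+$ are mutually orthogonal subspaces $Z_s,A_{s,1},\dots,A_{s,p}$, for $s\in S$, with $Z_s\in\cZ$ and $A_{s,i}\in\cA$. The first face merges $A_{s,1}$ into $Z_s$, the last discards $A_{s,p}$, and the others add neighbors. Degeneracies insert zero, so they are inclusions of components. Write
$$\Delta^p=\{0\le\lambda_1\le\dots\le\lambda_p\le\infty\},$$
and scale the differential of $A_{s,i}$ by $\lambda_i$. This maps the realization bijectively onto $F^H$, and compactness in each $W_i$ shows that the map is a homeomorphism. By the rotation argument in Proposition~\ref{prop:gamma}, the spectrum of $p$-simplices is $K\cZ\times(K\cA)^p$. The realization of this bar construction is the cofiber, so
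$$F(S^0)^H\simeq\Omega^\infty\,{\rm cofib}(K\cA\to K\cZ).$$
The same description holds for $F'$, with the $N=1$ groupoids $\cA'$ and $\cZ'$, compatibly with the forgetful map. It remains to compare the two cofibers.

If $H=1$, put $I=\{0\}$. If $H=G$, put $I=\{m/2\}$ for even $m$ and $I=\{(m\pm1)/2\}$ for odd $m$. Let $\cA_r$ and $\cZ_r$ consist of the objects concentrated in degrees at distance at most $r$ from $I$. By Hodge decomposition, an object of $\cA$ is canonically a sum of isometries between adjacent degrees. For $r\ge1$ it follows that
$$\cA_r\simeq\cA_{r-1}\times\mathcal V_r,\qquad\cZ_r\simeq\cZ_{r-1}\times\mathcal V_r.$$
Here $\mathcal V_r\subset\cZ$ consists of the objects at distance exactly $r$ from $I$, and both projections to $\mathcal V_r$ take the part in those degrees. Hence the cofiber of $K\cA_r\to K\cZ_r$ does not change with $r$. Passing to the colimit, we may replace $(\cA,\cZ)$ by $(\cA_0,\cZ_0)$.

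If $I$ has two elements, the forgetful map $(\cA_0,\cZ_0)\to(\cA',\cZ')$ is an equivalence. If $I$ has one element, then $\cA_0=0$, and $\cA'\to\cZ'$ is the diagonal $\cZ_0\to\cZ_0\times\cZ_0$. The forgetful map includes $\cZ_0$ as one factor. In both cases it induces an equivalence of cofibers.
\end{proof}

\subsection{Comparison with equivariant K-theory}

Define
$$\bKO_m(V)=\Hom(\cS,\cK(\cU_m)\otimes\Cl(V)).$$
We regard its points as odd self-adjoint operators $D$ that are linear for the right action of $\Cl(V)$. The structure maps send $(D,v)$ to $D\otimes1+1\otimes v$. Modulo $2$, the space $\cU_0$ is a complete graded $G$-universe, and $\cU_m\cong\cU_m\otimes\cU_0$. Equivariant Bott periodicity~\cite[\S5]{Ka} therefore says that $\bKO_m$ is a $G$-$\Omega$-spectrum, representing the equivariant K-theory of the real graded algebra $\cK(\cU_m)$. See \cite{HG,Jo} for this description of K-theory.

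Tensor products give pairings $\bKO_m\wedge\bKO_{m'}\to\bKO_{m+m'}$, and similarly for $\bq$. Embeddings of state spaces are unique up to isotopy. So up to homotopy these pairings are associative and unital, and they are commutative when $mm'$ is even.

\begin{prop}\label{prop:cover}
The formula $(d,J)\mapsto D\otimes1+\sum_iJ_i\otimes e_i$ defines maps $\bq_m\to\bKO_m$ that respect products. They exhibit $\bq_m$ as the connective cover of $\bKO_m$.
\end{prop}

\begin{proof}
The square of this operator is $D^2+|J|^2$, so the map is continuous as states go to infinity. It visibly respects the structure maps, the actions and the products; compare \cite[\S6.4]{Schw}. Both spectra are $G$-$\Omega$-spectra, and the source is connective. At $V=0$ the map is a weak $G$-equivalence by Lemmas~\ref{lem:trunc} and~\ref{lem:forget}.
\end{proof}

The $G$-fixed points at a trivial representation are the operators that supercommute with $\gamma$. For $m\equiv0,1,2,3$ modulo $4$, the operator $\gamma$ is respectively an even involution, an odd generator of square $1$, a complex structure, and an odd generator of square $-1$. By the Clifford-linear description of K-theory \cite{ABS,HST},
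\begin{equation}\label{eq:fixed}
\bKO_m^G\simeq\KO\vee\KO,\quad\Sigma^{-1}\KO,\quad\KU,\quad\Sigma\KO
\end{equation}
in these four cases.

\section{${\rm L}$-theory with integer coefficients}

\subsection{Stabilizing the number of charges}

Following Greenlees's approach to equivariant connective K-theory~\cite{Gr}, put
$$\bK_m={\rm fib}\big(\bKO_m\to {\rm Map}(EG_+,\tau_{<0}\bKO_m)\big).$$
The underlying spectrum of $\bK_m$ is connective. If $Y$ is any $G$-spectrum with connective underlying spectrum, then $Y\wedge EG_+$ is a connective $G$-spectrum. Neither it nor its suspension has a nonzero map to $\tau_{<0}\bKO_m$, so
\begin{equation}\label{eq:lift}
[Y,\bK_m]^G\cong[Y,\bKO_m]^G.
\end{equation}
Such spectra $Y$ are closed under smash products. Hence the pairings, the unit and the maps from $\bq_m$ all lift uniquely to the $\bK_m$, and the lifts satisfy the same identities. In particular
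$$E:=\Phi\bK_0$$
is a commutative ring spectrum.

\begin{prop}\label{prop:stable}
There are natural isomorphisms $\cQ^{-m}_k[X]\cong[X_+,S^{k\sigma}\wedge\bK_m]^G$. The resulting maps
$$\cQ_k^{-m}[X]\to[X_+,\Phi\bK_m]$$
respect sums, products and stabilization in $k$. They are bijective for $k>\dim X$ and surjective for $k=\dim X$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:gamma} and Lemma~\ref{lem:trunc} give $\cQ^{-m}_k[X]\cong[X_+,S^{k\sigma}\wedge\bq_m]^G$. Adjoining a zero charge corresponds to the inclusion $S^0\to S^\sigma$.

Let $C$ be the cofiber of $\bq_m\to\bK_m$. By Proposition~\ref{prop:cover} and \eqref{eq:lift}, its underlying spectrum is contractible and $\pi_i^GC=0$ for $i\ge0$. The first property gives $C\simeq S^{k\sigma}\wedge C$. The second gives $[X_+,C]^G=[\Sigma X_+,C]^G=0$. So we may replace $\bq_m$ by $\bK_m$.

Products are respected because $\Phi$ is monoidal. By \eqref{eq:sep}, the fiber of $(S^{k\sigma}\wedge\bK_m)^G\to\Phi\bK_m$ is $(S^{k\sigma}\wedge\bK_m)_{hG}$. This is $(k-1)$-connected, which proves the last assertion.
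\end{proof}

\subsection{Thom classes from fermionic zero modes}

Consider a bundle of finite-dimensional graded right $\Cl(\R^r)$-modules. Suppose that it has a right-linear orthogonal operator $\gamma$ of parity $m$ and square $(-1)^{m(m-1)/2}$. Then it embeds in $\cU_m\otimes\Cl(\R^r)$, uniquely up to isotopy. An odd self-adjoint right-linear operator on it therefore defines a map to $\bKO_m(\R^r)$.

Let $V\subset X\times\R^r$ be an oriented subbundle of rank $m$ over a finite complex, with orthogonal complement $N$. Take the module $\Cl(\R^r)=\Lambda V\otimes\Cl(N)$, with $\gamma$ given by left multiplication by $\omega_V$. For $v\in V$ and $\nu\in N$, left multiplication by $v+\nu$ satisfies $(v+\nu)^g=-v+\nu$. We obtain a $G$-map from the Thom space of $(\sigma\otimes V)\oplus N$ to $\bKO_m(\R^r)$. By \eqref{eq:lift} it determines
$$U_V\in[X^{\sigma\otimes V-V},\bK_m]^G,\qquad u_V:=\Phi U_V\in[X^{-V},\Phi\bK_m].$$
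These classes are natural. They are multiplicative because $\omega_{V\oplus V'}=\omega_V\omega_{V'}$. For $V=0$ we get the unit. It follows that they do not depend on the embedding of $V$, since any two embeddings are stably isotopic.

\begin{lem}\label{lem:beta}
Multiplication by $\beta:=U_\R$ is an equivalence $\bK_m\wedge S^{\sigma-1}\to\bK_{m+1}$.
\end{lem}

\begin{proof}
Write $\cU_m=\cU'\oplus\gamma\cU'$, with $\cU'$ infinite-dimensional in both parities, and similarly for $\cU_{m+1}$. Let $e$ generate $\Cl(\R)$. The $\Z/2$-graded modules
$$(\cU_m\otimes\Cl(\R),\gamma\otimes e)\quad\text{and}\quad(\cU_{m+1}\otimes\Cl(\R),\gamma\otimes1)$$
are both freely generated, under the star and the right Clifford action, by such a space $\cU'$. So they are isomorphic. Since $e^g=-e$, the compact operators on the first form the $G$-algebra $\cK(\cU_m)\otimes\Cl(\sigma)$. This gives $\bKO_m(V\oplus\sigma)\cong\bKO_{m+1}(V\oplus\R)$.

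Under this identification, multiplication by $\beta$ is the structure map of $\bKO_m$ for $\sigma$, which is a stable equivalence. Smashing with $S^{\pm(\sigma-1)}$ preserves underlying connectivity, so the lemma follows from \eqref{eq:lift}.
\end{proof}

\begin{prop}\label{prop:E}
There is a natural ring isomorphism $\cQ^\bullet[X]\cong E^\bullet(X)$, and $\pi_*E=\Z[b^{\pm1}]$. An uncharged theory of weight $4j$ has class $(-1)^j\str(\gamma|\ker D)\,b^j$.
\end{prop}

\begin{proof}
For $m\ge0$, multiplication by $\Phi\beta^m$ gives $\Sigma^{-m}E\simeq\Phi\bK_m$. These equivalences respect products, since the pairings are associative and $\bK_0$ is central. With Proposition~\ref{prop:stable}, this gives the ring isomorphism in nonpositive degrees. The theory $b$ is central and invertible. Multiplication by it is an equivalence $\bK_0\to\bK_4$, so its class in $\pi_4E$ is also a unit. Inverting $b$ extends the isomorphism to all degrees.

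By \eqref{eq:sep}, the group $\pi_mE=\pi_0\Phi\bK_m$ is the quotient of $\pi_0^G\bK_m=\cQ_0^{-m}[\pt]$ by the transfers. The latter group is generated by irreducible state spaces with $d=0$, and the transfers are generated by the induced ones. An irreducible state space is induced unless $4\mid m$ and it is a line in degree $m/2$ with $\gamma=\pm1$. The sum of these two lines is induced.

So $\pi_mE=0$ if $4\nmid m$, and $b^j$ generates $\pi_{4j}E$. In weight $4j$, the equivariant index $\str(\gamma|\ker D)$ is a concordance invariant of uncharged theories. It vanishes on induced spaces and equals $(-1)^j$ on $b^j$. This completes the proof.
\end{proof}

\subsection{Recognizing ${\rm L}$-theory}

The next lemma uses the local descriptions of L-theory from \cite{Su,MS,TW}; compare the fracture square in~\cite{HLN}. We need a version that keeps track of the orientation.

\begin{lem}\label{lem:rec}
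Let $A$ be a commutative ring spectrum with $\pi_*A=\Z[b^{\pm1}]$ and $|b|=4$. Call a ring map $\rho\colon\MSO\to A$ a \emph{signature orientation} if $\rho[M^{4j}]=\sign(M)b^j$ for all closed oriented $M^{4j}$.
\begin{enumerate}
\item If the rational homology of $Y$ lies in even degrees, then every phantom map $Y\to A$ is null.
\item $A$ has at most one signature orientation.
\item Given two such spectra with signature orientations, $(A,\rho)$ and $(A',\rho')$, there is a unique ring equivalence $A\to A'$ carrying $\rho$ to $\rho'$.
\end{enumerate}
\end{lem}

\begin{proof}
The profinite completion $\hat A$ takes compact values on finite spectra, so it receives no nonzero phantom maps. A phantom map to $A$ therefore lifts to the fiber of $A\to\hat A$. The homotopy groups of this fiber are rational vector spaces $\hat\Z/\Z$ in odd degrees. The lift is then null, proving~(1).

We now work on finite spectra $Y$, first at the prime $2$. Fix a ring map $s\colon {\rm H}\Z_{(2)}\to\MSO_{(2)}$; one exists by Mahowald's theorem \cite[Corollary~3.7]{HLN}. Together $\rho s$ and $b$ give a multiplicative transformation
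$$\theta\colon {\rm H}^\bullet(Y;\Z_{(2)})[b^{\pm1}]\to A^\bullet(Y)_{(2)}.$$
It is an isomorphism on coefficients, hence always. Under $\theta^{-1}$, the Thom classes of $\rho$ become the ordinary Thom classes multiplied by $\sum_j\ell_jb^j$. Here
$$\ell=1+\ell_1+\ell_2+\cdots,\qquad\ell_j\in {\rm H}^{4j}(BSO;\Z_{(2)}),$$
is a stable multiplicative characteristic class, and it determines $\theta^{-1}\rho$.

We claim that $\ell$ is independent of $(A,\rho)$. Let $\ell'$ come from another pair, and put $t=\ell'/\ell=1+t_1+\cdots$. On the normal bundle of $M^{4j}$, both $\ell_j$ and $\ell_j'$ integrate to $\sign(M)$. By Thom's computation of rational bordism they agree rationally, so each $t_j$ is torsion. As $BU$ has torsion-free cohomology, $t=1$ on complex bundles. For $V$ of rank divisible by $4$ we get
$$t(V)^2=t(V\oplus V)=t(V\otimes\C)=1.$$
Thus $t^2=1$. The ring $\prod_i{\rm H}^i(BSO;\Z/2)$ has no nonzero nilpotents, so each $t_j$ is divisible by $2$. All torsion in the cohomology of $BSO$ has order $2$. Hence $t_j=0$, proving the claim.

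In particular, two signature orientations of $A$ agree on finite spectra after localizing at $2$: apply the argument to both, using a single $\theta$. They also agree after inverting $2$. Indeed ${\rm H}_*(\MSO;\Z[\frac12])$ is free and even, so $A[\frac12]^0(\MSO)$ injects into the rational theory, where maps are determined by homotopy groups. Their difference is therefore phantom, and (2) follows from~(1).

For (3), extend $\rho$ to the ring $P^\bullet(Y)$ obtained from $\MSO^\bullet(Y)$ by inverting $[\C P^2]$. Sullivan's theorem says that
$$\MSO^\bullet(Y)\otimes_{\pi_*\MSO}\Z[\tfrac12][b^{\pm1}],$$
with the module structure given by the signature, is a cohomology theory on finite spectra; see \cite{Su} or \cite[\S3.1]{RW}. Comparing coefficients, it maps isomorphically to $A^\bullet(Y)[\frac12]$. So after inverting $2$, the map $P^\bullet(Y)\to A^\bullet(Y)$ is onto, with kernel independent of $(A,\rho)$. The same holds at $2$, by the isomorphism $\theta$ and the claim. Hence it holds integrally.

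We obtain a unique isomorphism $A^\bullet(Y)\cong A'^\bullet(Y)$ of quotients of $P^\bullet(Y)$. It is natural, stable and multiplicative. By Adams's representability theorem~\cite{Ad}, it is induced by an equivalence of spectra. Apply (1) to $A$, $A\wedge A$ and $\MSO$. This shows that the equivalence is unique, is a ring map, and carries $\rho$ to $\rho'$.
\end{proof}

The classes $u_V\in E^{-m}(X^{-V})$ restrict on each fiber to $\Phi\beta^m$, which is the standard generator under our identifications. So they form a stable multiplicative system of Thom classes. The spectrum $\MSO$ is the colimit of the spectra $\Sigma^mX^{-V}$, where $X$ runs over finite oriented Grassmannians and $V$ is the tautological bundle. Apply Lemma~\ref{lem:rec}(1) to $\MSO$ and $\MSO\wedge\MSO$. It follows that the $u_V$ come from a unique ring map
$$\rho\colon\MSO\to E.$$

\section{Quantization and the ${\rm MSO}$-orientation}

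\subsection{The quantized sigma model}\label{sec:quant}

Let $f\colon M\to B$ be as in the introduction, with vertical tangent bundle $T$ of rank $m$. Choose a fiberwise embedding $M\subset B\times\R^r$ with normal bundle $N$. Let ${\rm PT}\colon B_+\to M^{-T}$ be the Pontryagin--Thom map. The wrong-way map of $\rho$ is
$$f_!(x)={\rm PT}^*(u_T\cdot x).$$

Let $\cE\to M$ be a smooth bundle of finite-dimensional state spaces of weight $l$, with a differential satisfying $d_\cE^g=d_\cE^*$. Choose a connection $\nabla$ along the fibers that preserves the grading and satisfies $\gamma\nabla\gamma^{-1}=\nabla^*$, where $\nabla^*$ is the adjoint connection. For example, any graded metric connection commuting with $\gamma$ will do. On the fiberwise $L^2$-sections of $\Lambda T\otimes\cE$, put
$$d=d_\nabla+1\otimes d_\cE,\qquad\gamma=\gamma_T\otimes\gamma_\cE,\qquad D=d+d^*.$$
By \eqref{eq:cliff} we have $d^g=d^*$, and so $D^g=D$.

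The operators $D$ are elliptic, so their resolvents are compact and are norm continuous in local trivializations. This continuity survives embedding the Hilbert bundle in $\cU_{m+l}$ by a partition of unity. We obtain a family of $G$-fixed $N=1$ complexes over $B$. By Lemmas~\ref{lem:trunc} and~\ref{lem:forget}, it comes from a unique class
$$[\Omega(M/B;\cE)]\in\cQ_0^{-m-l}[B].$$
If $\nabla$ is flat and $d_\cE$ is parallel, then $d^2=0$, and the family $(d,\gamma)$ itself represents this class.

We recall the families index theorem in the form we need. Let $W\to M$ be a bundle of graded right $\Cl(T)$-modules, with a right-linear orthogonal operator $\gamma$ of parity $p$ and square $(-1)^{p(p-1)/2}$. Put $c(v)w=(-1)^{|w|}wv$. Let $D_W$ be a family of odd self-adjoint operators with $D_W^g=D_W$, equal to $\sum_ic(e_i)\nabla_{e_i}$ up to terms of order zero. The operators $1\otimes\nu$ on $W\otimes\Cl(N)$, for $\nu\in N$, define the symbol class $\langle W\rangle\in[M^{-T},\bKO_p]^G$. Then
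\begin{equation}\label{eq:AS}
[D_W]={\rm PT}^*\langle W\rangle\quad\text{in }\ [B_+,\bKO_p]^G.
\end{equation}
The group $G$ acts trivially on $M$ and $B$. So by \eqref{eq:fixed}, this is the real, complex or Clifford-linear families index theorem of Atiyah and Singer; see \cite{AS} and \cite[III.15--16]{LM}. The sign convention for $c$ is the one for which the Bott class of $\R$ has index $1$: the kernel of $c(e)\partial_x+x\hat c(e)$ on $L^2(\R;\Lambda\R)$ is spanned by a Gaussian of degree zero.

\begin{prop}\label{prop:index}
$[\Omega(M/B;\cE)]=f_![\cE]$ in $E^{-m-l}(B)$.
\end{prop}

\begin{proof}
Scaling $d_\cE$ to zero changes neither side. Let $z\colon M^{-T}\to M^{\sigma\otimes T-T}$ be the zero section. By the definition of $U_T$, the symbol class of $\Lambda T\otimes\cE$ is the image of $z^*U_T\cdot[\cE]$. So \eqref{eq:AS} gives
$$[\Omega(M/B;\cE)]={\rm PT}^*(z^*U_T\cdot[\cE])$$
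in $[B_+,\bKO_{m+l}]^G$. Both sides are defined in $[B_+,\bK_{m+l}]^G$, and by \eqref{eq:lift} they already agree there. Now apply $\Phi$. It takes $z$ to the identity of $M^{-T}$ and $U_T$ to $u_T$, which gives the formula.
\end{proof}

\subsection{The signature and the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Proposition~\ref{prop:index} with $B=\pt$ and $\cE=\R$. It shows that $\rho[M]$ is the class of the sigma model of $M$. If $\dim M=4j$, this class is $\sign(M)b^j$, by \eqref{eq:sign} and Proposition~\ref{prop:E}. So $\rho$ is a signature orientation of $E$.

Ranicki's map is a signature orientation of $\LL$. Lemma~\ref{lem:rec}(3) gives a ring equivalence $E\simeq\LL$ under $\MSO$. The theorem now follows from Proposition~\ref{prop:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The equivalence $E\simeq\LL$ carries $\rho$ to Ranicki's orientation, so it matches Thom classes and wrong-way maps. The formula is then Proposition~\ref{prop:index}. Any ring map $\MSO\to\LL$ satisfying the formula for $B=\pt$ and $\cE=\R$ is a signature orientation. It is therefore unique by Lemma~\ref{lem:rec}(2).
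\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $m=-n$. By Proposition~\ref{prop:stable} and \eqref{eq:lift}, we have $\cQ_0^n[X]\cong[X_+,\bKO_m]^G$. The first statement follows from \eqref{eq:fixed}. The second is part of Proposition~\ref{prop:stable}.

For the third, the underlying group $\pi_0\bK_m=\Z$ is detected by the Euler characteristic, on which $g$ acts by $(-1)^m$. Hence $g$ acts on the lowest homotopy group of $S^{k\sigma}\wedge\bK_m$ by $(-1)^{k+m}$. When $k+m$ is even, it follows that $\pi_k(S^{k\sigma}\wedge\bK_m)_{hG}=\Z$. In that case also $\pi_{k+1}\Phi\bK_m=\pi_{k+m+1}\LL=0$. By \eqref{eq:sep}, the kernel for $X=S^k$ contains $\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the proof of Lemma~\ref{lem:rec}, the class $\ell$ was determined rationally by the signature. Hirzebruch's theorem identifies $\ell(-T)$ with $\mathcal L(T)$, which gives the first formula.

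For the second, let $\xi\in\KO^0(X)$ be the difference of the $\pm1$-eigenbundles of the involution $(-1)^{\deg}\gamma$ of $\cE$. The form $\str(\gamma e^{iR/\pi})$ represents $\sum_i2^i\ch_i(\xi\otimes\C)$, where $\ch_i$ denotes the components of the ordinary Chern character.

Take a map $\phi\colon M^{4j}\to X$ from a closed oriented manifold. By the first formula and Propositions~\ref{prop:E} and~\ref{prop:index}, the number $\int_M\mathcal L(TM)\,\phi^*\ch[\cE]$ is the index of the signature operator twisted by $\phi^*\xi$. By the twisted signature theorem \cite[III.13]{LM}, this index is $\int_M\mathcal L(TM)\sum_i2^i\phi^*\ch_i(\xi\otimes\C)$. The classes $\phi_*(\mathcal L(TM)\cap[M])$ span $\bigoplus_j{\rm H}_{4j}(X;\C)$, by Thom's realization theorem and induction on $j$. So the two cohomology classes agree.
\end{proof}

\begin{rmk}
A generator $\xi$ of $\widetilde{\KO}{}^0(S^4)$ has $\int_{S^4}\ch_2(\xi\otimes\C)=\pm2$. By Corollary~\ref{cor}, uncharged families therefore reach exactly the subgroup of index $8$ in $\widetilde{\LL}{}^0(S^4)\cong\Z$. The same index occurs for the map $ko\to\LL$ of~\cite{LNS}. So charges are needed to produce all classes, as well as to remove the Euler characteristic.
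\end{rmk}

\begin{thebibliography}{Schw}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{A variant of E.~H. Brown's representability theorem}, Topology \textbf{10} (1971).

\bibitem[ABS]{ABS} M.~Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1.

\bibitem[AS]{AS} M.~Atiyah and I.~Singer, \emph{The index of elliptic operators IV, V}, Ann. of Math. \textbf{93} (1971).

\bibitem[Ba]{Ba} J.~Bannwart, \emph{The real Betti realization of very effective Hermitian K-theory}, arXiv:2610.20688.

\bibitem[BE]{BE} D.~Berwick-Evans, \emph{Perturbative $N=2$ supersymmetric quantum mechanics and L-theory with complex coefficients}, arXiv:1501.03201.

\bibitem[Gr]{Gr} J.~Greenlees, \emph{Equivariant version of real and complex connective K-theory}, Homology Homotopy Appl. \textbf{7} (2005), no.~3, 63--82.

\bibitem[HLN]{HLN} F.~Hebestreit, M.~Land and T.~Nikolaus, \emph{On the homotopy type of L-spectra of the integers}, J. Topol. \textbf{14} (2021), arXiv:2004.06889.

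\bibitem[HG]{HG} N.~Higson and E.~Guentner, \emph{Group $C^*$-algebras and K-theory}, Noncommutative geometry, Lecture Notes in Math. 1831, Springer, 2004.

\bibitem[HST]{HST} H.~Hohnhold, S.~Stolz and P.~Teichner, \emph{From minimal geodesics to supersymmetric field theories}, CRM Proc. Lecture Notes 50, Amer. Math. Soc., 2010.

\bibitem[Jo]{Jo} M.~Joachim, \emph{Higher coherences for equivariant K-theory}, Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, 2004.

\bibitem[Ka]{Ka} G.~Kasparov, \emph{The operator K-functor and extensions of $C^*$-algebras}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980).

\bibitem[LNS]{LNS} M.~Land, T.~Nikolaus and M.~Schlichting, \emph{L-theory of $C^*$-algebras}, Proc. Lond. Math. Soc. \textbf{127} (2023), arXiv:2208.10556.

\bibitem[LM]{LM} H.~B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Univ. Press, 1989.

\bibitem[LR]{LR} W.~L\"uck and A.~Ranicki, \emph{Surgery obstructions of fibre bundles}, J. Pure Appl. Algebra \textbf{81} (1992).

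\bibitem[MS]{MS} J.~Morgan and D.~Sullivan, \emph{The transversality characteristic class and linking cycles in surgery theory}, Ann. of Math. \textbf{99} (1974).

\bibitem[RW]{RW} O.~Randal-Williams, \emph{The family signature theorem}, arXiv:2204.11696.

\bibitem[Ra]{Ra} A.~Ranicki, \emph{Algebraic L-theory and topological manifolds}, Cambridge Univ. Press, 1992.

\bibitem[Schl]{Sc} M.~Schlichting, \emph{Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem[Schw]{Schw} S.~Schwede, \emph{Global homotopy theory}, Cambridge Univ. Press, 2018.

\bibitem[Se1]{Se1} G.~Segal, \emph{Fredholm complexes}, Quart. J. Math. Oxford \textbf{21} (1970).

\bibitem[Se2]{Se2} G.~Segal, \emph{K-homology theory and algebraic K-theory}, Lecture Notes in Math. 575, Springer, 1977.

\bibitem[Sh]{Sh} K.~Shimakawa, \emph{Infinite loop $G$-spaces associated to monoidal $G$-graded categories}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989).

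\bibitem[Su]{Su} D.~Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry}, the 1970 MIT notes, Springer, 2005.

\bibitem[TW]{TW} L.~Taylor and B.~Williams, \emph{Surgery spaces: formulae and structure}, Lecture Notes in Math. 741, Springer, 1979.

\bibitem[Wi]{Wi} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982).

\end{thebibliography}

\end{document}
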